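# The cost of a context switch in multi-pushdown automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability in a multi-pushdown automaton of size $n$, restricted to runs with $k$ contexts, is known to be decidable in time $n^{O(k)}$. We show that the right exponent depends on the graph that says which stacks commute, and that there are exactly four cases. The exponent is constant if the graph has no edge, $\sqrt k$ if it is bipartite, $k/\log k$ if it is triangle-free and not bipartite, and $k$ if it contains a triangle. We give algorithms with these exponents, and unconditional matching lower bounds for monotone circuits, a model that covers saturation and sequentialization. In particular, two stacks can be analysed in time $n^{O(\sqrt k)}$, which is optimal among all algorithms under the Exponential Time Hypothesis. The third case rests on a result in graph theory: the largest treewidth of a diagram of $N$ chords, no three of which pairwise cross, is $\Theta(N/\log N)$.

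## 1. Introduction

This paper determines how the cost of context-bounded reachability analysis grows with the bound. In their study of weak multi-pushdown automata, Czerwiński, Hofman and Lasota [CHL13] brought together two subjects: the verification of concurrent recursive programs, and partial commutation of stack symbols. We show that the second governs the complexity of the first.

**Context-bounded analysis.** A program with several recursive threads is modelled by an automaton with several stacks. Reachability is undecidable already for two stacks. Qadeer and Rehof [QR05] made it decidable by considering only runs that consist of $k$ *contexts*, each working on one stack. The resulting problem is NP-complete (see [EGP14]).

The known algorithms pay for every context separately. The sequentialization of Lal and Reps [LR09] keeps $\Theta(k)$ copies of the shared state when the number of threads is fixed. The approach through treewidth [MP11] uses decompositions of width $\Theta(k)$. Both take time $n^{\Theta(k)}$. We ask whether a linear exponent is necessary.

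**Partially commutative stacks.** Several stacks may be viewed as one stack in which symbols of different threads commute. As pointed out in [CHL13], this is the special case of trace theory where dependence is transitive. In general, a graph $\Gamma$ says which pairs of stacks commute. Calls on adjacent stacks may overlap freely. Calls on non-adjacent stacks must be nested, as when one thread interrupts another. Context-bounded reachability stays in NP for every $\Gamma$ [MMZ18].

**Contributions.** Our main result classifies all graphs $\Gamma$. The problem can be solved in time $n^{O(e)}$, where $e$ is one of $1$, $\sqrt k$, $k/\log k$ and $k$. In each case monotone circuits need size $n^{\Omega(e)}$. So the usual linear exponent is the best that fixed-point methods can achieve for three threads, while for two threads it can be replaced by its square root. Under the Exponential Time Hypothesis (ETH), the exponent $\sqrt k$ is optimal for arbitrary algorithms, and is attainable exactly for bipartite $\Gamma$.

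The hardest case is that of triangle-free graphs. There we use a curvature argument to draw runs on surfaces, with a trade-off between genus and crossings.

There are two further results. For two threads with $m$ shared states we improve the time $m^{O(k)}\mathrm{poly}(n)$ to $2^{O(\sqrt{k\log m\log n})}\mathrm{poly}(n)$, again with matching lower bounds. We also show that the square root is lost when the context bound is relaxed to weak control states in the sense of [CHL13].

**Related research.** The closest work is by Chini, Kolberg, Krebs, Meyer and Saivasan [CKK+17]. They give an algorithm with running time $(2m)^k\mathrm{poly}(n)$, and under ETH they exclude exponent $o(k/\log k)$ when the number of threads is unbounded. Meyer, Muskalla and Zetzsche [MMZ18] study context bounds over graph monoids. We use their notion of context, and Lemma 5.1 is a variant of their block decomposition. Our dynamic programming is in the style of [MP11, CGN12]; what is new are the bounds on the width. Two-stack reachability also appears in static analysis, under the name of interleaved Dyck reachability [CKPP25].

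Planar separators [LT79] were applied to time-bounded two-stack machines by Li [Li88]. Runs with three stacks can contain expanders [DW10, DSW16], by the monotone expanders of Bourgain and Yehudayoff [BY13]. Graphs drawn in a disk without three pairwise crossing edges are called outer quasi-planar [CKL+17]. We know of no earlier sublinear bound on their treewidth.

Our proofs borrow some further ideas. These are the duality between chord diagrams and squaregraphs [BCE10], the peeling of layers from small cancellation theory [LS77], sorting by length-weighted reversals [BGH+08], and the width argument for parity constraints of [BW01].

**Outline.** Sections 2 and 3 define the model and the problem, and Section 4 states the results. Section 5 gives the algorithm and Section 6 the treewidth bound. Section 7 proves the lower bounds. Section 8 treats two threads with a small shared memory.

## 2. Multi-pushdown automata

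Fix a simple graph $\Gamma$ whose vertices $1,\dots,t$ are called *stacks*. Adjacent stacks are *independent*. All other pairs, including a stack with itself, are *dependent*. A set of stacks is dependent if its members are pairwise dependent. Constants in asymptotic notation may depend on $\Gamma$, and logarithms are binary.

An *automaton over $\Gamma$* has a finite set of states, including $q_{\rm in}$ and $q_{\rm fin}$, and a finite alphabet for each stack. The alphabets are disjoint. Each transition is labelled $\mathrm{push}\,X$, $\mathrm{pop}\,X$ or $\mathrm{skip}$.

A *content* is a word of stack symbols, taken modulo $XY=YX$ for symbols of independent stacks. Pushing $X$ changes the content $\alpha$ to $X\alpha$, and popping $X$ changes $X\alpha$ to $\alpha$. A run is *accepting* if it leads from $(q_{\rm in},\varepsilon)$ to $(q_{\rm fin},\varepsilon)$.

For complete $\Gamma$ this is an ordinary automaton with $t$ stacks. For edgeless $\Gamma$ it is a pushdown automaton.

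Two pairs of positions $i<j$ and $i'<j'$ *cross* if $i<i'<j<j'$ or $i'<i<j'<j$.

**Lemma 2.1.** *A sequence of operations leads from $\varepsilon$ to $\varepsilon$ iff the operations on each stack form a well-bracketed word, and any two crossing push–pop pairs belong to independent stacks.*

*Proof.* By induction, the content after an executable prefix is the word of pending symbols, latest first. This word can be rewritten to begin with $X$ iff $X$ is the latest pending symbol of its stack and commutes with all later pending symbols. These later symbols are exactly those whose pairs cross the pair of $X$ from the right. ∎

## 3. The bounded reachability problem

**Contexts.** A *context* is a possibly empty run that uses a dependent set of stacks. We consider the following problem.

> **Input:** an automaton over $\Gamma$ and a number $k\ge2$.
>
> **Question:** is some accepting run a concatenation of $k$ contexts?

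Throughout, $n$ bounds $k$, the number of states and the size of each alphabet.

**Remark 3.1.** For complete $\Gamma$, regular source and target sets as in [CHL13] cost only $2t$ further contexts. The automaton first writes a source configuration, then counts the $k$ contexts in its state, and finally checks and erases a target configuration.

**Monotone circuits.** Let $\mathrm{Reach}_\Gamma(n,k)$ be the answer to the problem, as a Boolean function with one input for each possible transition over $n$ states and $n$ symbols per stack. A *monotone circuit* is built from inputs, constants, and binary AND and OR gates.

Consider any method that computes the least fixed point of Horn clauses in which transitions occur only as premises. It unfolds into a monotone circuit of size polynomial in the total size of the ground clauses. This applies to saturation [BEM97], and to sequentialization followed by the computation of procedure summaries. In particular, pushdown reachability has monotone circuits of polynomial size.

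A *projection* of a function is obtained by substituting variables and constants for its inputs. Projections do not increase monotone circuit size.

**Two threads.** A *two-thread system* has $m\ge2$ shared states. Each thread has local states and one stack. Its transitions lead from a pair (shared state, local state) to another such pair, and perform an operation on its stack. A context consists of steps of one thread. We ask for a run with $k$ contexts between given initial and final states, with empty stacks at both ends. Here $n$ bounds $k$, $m$, and the numbers of local states and symbols.

## 4. Summary of results

### 4.1. Complexity of bounded reachability

Table 1 defines the exponent $e_\Gamma(k)$ and collects the bounds.

| $\Gamma$ | example | $e_\Gamma(k)$ (Thms. 4.1, 4.2) | exponent excluded by ETH (Thm. 4.3) |
|---|---|---|---|
| no edge | one stack | $1$ | |
| bipartite, with an edge | two stacks | $\sqrt k$ | $o(\sqrt k)$ |
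| triangle-free, not bipartite | pentagon | $k/\log k$ | $o(k/\log^2k)$ |
| contains a triangle | three stacks | $k$ | $o(k/\log k)$ |

*Table 1. The four cases.*

**Theorem 4.1.** *Bounded reachability over $\Gamma$ is decidable in time $n^{O(e_\Gamma(k))}$, and has monotone circuits of that size.*

**Theorem 4.2.** *There is a constant $c$ such that, for $k\ge c$ and $n\ge k^c$, monotone circuits for $\mathrm{Reach}_\Gamma(n,k)$ have size $n^{\Omega(e_\Gamma(k))}$.*

**Theorem 4.3.** *Assume ETH, and let $f$ be computable. No algorithm for bounded reachability over $\Gamma$ runs in time $f(k)\,n^{e}$ with $e$ as in the last column of Table 1.*

### 4.2. Chord diagrams

A *diagram* with $N$ *chords* is a partition of the *positions* $1,\dots,2N$ into pairs. The positions separate *gaps* $0,\dots,2N$, with position $i$ lying between gaps $i-1$ and $i$. The *graph* of the diagram consists of the path through all gaps and positions, together with one edge for each chord. The treewidth of a diagram is that of its graph.

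**Theorem 4.4.** *The largest treewidth of a diagram with $N$ chords, no three of which pairwise cross, is $\Theta(N/\log N)$.*

The upper bound carries over to outer quasi-planar graphs on $N$ vertices. Such a graph has fewer than $4N$ edges [CP92], and splitting its vertices gives a diagram with no new crossings. So these graphs include no family of expanders.

### 4.3. Shared memory and weak control

For a two-thread system put
$$\kappa=\frac{k\log m}{\log n}.$$
Trying all $m^k$ sequences of shared states takes time $n^{\kappa+O(1)}$. This exponent can also be replaced by its square root.

**Theorem 4.5.** *Bounded reachability for two-thread systems is decidable in time $n^{O(1+\sqrt\kappa)}$, and has monotone circuits of that size. For some constant $c$, if $m\ge3$, $\kappa\ge c$ and $n\ge k^c$, then monotone circuits need size $n^{\Omega(\sqrt\kappa)}$. Under ETH, time $f(\lceil\kappa\rceil)\,n^{o(\sqrt\kappa)}$ is impossible for computable $f$, even when $m=3$.*

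In the model of [CHL13], a rule pops one symbol and pushes words on all stacks. An automaton is *weak* if its state changes only go down in a partial order. It is *strongly normed* if the stacks can always be emptied without changing state. Bounding the number of state changes is a relaxation of bounding the number of contexts.

**Theorem 4.6.** *Consider reachability between two configurations of a strongly normed weak two-stack automaton, with at most $n$ states and symbols, whose runs change state at most $k$ times. The lower bounds of the last row of Table 1 hold for this problem.*

In the monotone bound, the inputs are optional rules added to a fixed automaton of this kind.

## 5. The algorithm

**Theorem 4.1 (restated).** *Bounded reachability is decidable in time $n^{O(e_\Gamma(k))}$, and has monotone circuits of that size.*

We use the upper bound of Theorem 4.4, proved in Section 6, and the following known fact.

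**Fact 1** ([LT79, GHT84]; see [DMW17] for Euler genus). *A graph with $V$ vertices, embedded in a surface of Euler genus $g$, has treewidth $O(\sqrt{(g+1)V})$.*

**From runs to diagrams.** First let the state record the number of the current context and a dependent set containing its stacks. The automaton grows polynomially, and now every run is a concatenation of $k$ contexts. It remains to decide whether it has any accepting run.

For a nonempty dependent set $C$, let $B_C(p,q,p',q')$ mean the following. For some word $\gamma$ over the symbols of $C$, one context leads from $(p,\varepsilon)$ to $(q,\gamma)$, and another leads from $(p',\gamma)$ to $(q',\varepsilon)$.

Once the dependent sets used by the two contexts are fixed, this is pushdown reachability: run the first context, jump from $q$ to $p'$, and run the second, with the symbols outside $C$ renamed apart. So all relations $B_C$ are computed in polynomial time, by monotone circuits.

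A *witness* is a diagram with a nonempty dependent set $C_x$ on each chord $x$ and a state $q_i$ on each gap $i$. We require $q_0=q_{\rm in}$, $q_{2N}=q_{\rm fin}$, and:

- **(W1)** $B_{C_x}(q_{i-1},q_i,q_{j-1},q_j)$ holds for every chord $x=\{i<j\}$;
- **(W2)** if $x$ and $y$ cross, then every stack of $C_x$ is independent of every stack of $C_y$.

**Lemma 5.1.** *There is an accepting run iff there is a witness with at most $3tk$ chords.*

*Proof.* Given a witness, concatenate the contexts provided by (W1) in the order of their positions. Push–pop pairs of one chord do not cross each other. Pairs of different chords cross only if the chords do, and then their stacks are independent, hence distinct. By Lemma 2.1 we obtain an accepting run.

Conversely, cut an accepting run into $k$ contexts. Call a push–pop pair, and its two operations, *long* if they lie in different contexts, and *short* otherwise. Two pairs that both have an operation in the same context have dependent stacks, so they do not cross. Hence, within a context:

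- no long operation lies inside a short pair;
- all long pops precede all long pushes;
- the pairs of the long pushes are nested, and so are the pairs of the long pops.

A *band* is a nonempty set consisting of all long pairs between two given contexts. By the above, a band occupies consecutive long operations in each of its two contexts. Cut every context just before the first operation of each of its bands, except the first band. No short pair is cut.

Each band now has two segments, one pushing a word and the other popping it. Let the segments be positions and the bands be chords, and let $C_x$ be the set of stacks of the pairs in $x$. A context without long operations is paired with an empty segment placed right after it. Such a chord crosses nothing, and gets any singleton as $C_x$. Label the gaps by the states of the run.

Condition (W1) is clear. If two bands cross, every pair of one crosses every pair of the other, which gives (W2). The bands that use a fixed stack form a non-crossing simple graph on the $k$ contexts, so there are fewer than $2k$ of them. Altogether there are at most $2tk+k$ chords. ∎

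**Treewidth of witnesses.** Choose one stack from each $C_x$. By (W2), crossing chords receive adjacent stacks.

- If $\Gamma$ has no edge, the graph of the witness is outerplanar.
- If $\Gamma$ is bipartite, the chords can be drawn without crossings on the two sides of the path, and Fact 1 applies.
- If $\Gamma$ is triangle-free, no three chords pairwise cross, and Theorem 4.4 applies.
- In any case the graph has $O(k)$ vertices.

So a witness with at most $3tk$ chords has treewidth $O(e_\Gamma(k))$. We use this through a standard lemma.

**Lemma 5.2.** *Consider a bipartite graph of treewidth $\tau$ between "pieces" and "ports", where each piece has at most four ports. The set of pieces can be split in two, recursively down to singletons, so that every set obtained shares at most $4(\tau+1)$ ports with its complement.*

*Proof.* Take a rooted binary tree decomposition of width $\tau$ in which every piece has a private leaf whose bag contains it. For a node $z$, let $U_z$ consist of the pieces whose leaves lie in the subtree of $z$. The nonempty sets $U_z$ form the required splitting.

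Indeed, let a port $p$ be adjacent to $x\in U_z$ and to $y\notin U_z$. The bags that meet $\{x,p,y\}$ form a connected subtree, which must contain $z$. Each element of the bag of $z$ accounts for at most four such ports. ∎

**Decision procedure.** Fix $N\le3tk$. A *fragment* is a nonempty set of disjoint chords on $1,\dots,2N$, with sets $C_x$ and with states on the adjacent gaps, satisfying (W1) and (W2). Its positions form maximal intervals, and the number of these is its *width*. Its *type* records:

- the intervals;
- the states at the two ends of each interval;
- for each stack $s$, the pairs of distinct intervals joined by a chord $x$ with $s\in C_x$.

For each $s$ these pairs form a non-crossing graph, which has $O(w)$ edges if the width is at most $w$. So there are $n^{O(w)}$ possible types of width at most $w$.

Take two fragments on disjoint positions. Their common gaps are ends of intervals. A chord of one crosses a chord of the other iff they join interleaved pairs of intervals. Hence the two types determine whether the union is a fragment, and they determine its type.

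The algorithm starts from the types of one-chord fragments, which it reads off the relations $B_C$. For $N$ rounds it adds all types of unions that have width at most $w$. It accepts if, for some $N$, it obtains the single interval $[1,2N]$ with states $q_{\rm in}$ and $q_{\rm fin}$. This takes time $n^{O(w)}$. With one bit per type and round, it is a monotone circuit.

Every type obtained belongs to a fragment, so the algorithm is sound. For completeness, take a witness of treewidth $\tau$. Contract its chords and apply Lemma 5.2, with chords as pieces and gaps as ports. Each end of an interval of a resulting set is a shared gap, or is gap $0$ or $2N$. So all these sets have width at most $2\tau+3$, and $w=O(e_\Gamma(k))$ suffices. This proves Theorem 4.1. ∎

## 6. Diagrams without three pairwise crossing chords

**Theorem 4.4 (upper bound, restated).** *A diagram with $N\ge2$ chords, no three of which pairwise cross, has treewidth $O(N/\log N)$.*

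Draw the path of the diagram along a circle, and the chords as straight segments. No three chords meet in a point. They cut the disk into convex *cells*. A cell is *outer* if its boundary contains an arc of the circle, and *inner* otherwise. An inner cell has at least four sides, since a triangle would come from three pairwise crossing chords.

Call an inner cell *odd* if it has an odd number of sides. Odd cells are the obstacles to drawing the chords on the two sides of the circle. We show that their total distance to the circle is small, and then remove each obstacle using either a handle or some crossings.

**Depth of odd cells.** Let $Y$ be the plane dual graph. Its vertices are the cells, and two cells are adjacent if they share a side. Its bounded faces are squares, one for each crossing. The vertices on its unbounded face are the outer cells. The *depth* $d(F)$ of a cell $F$ is its distance in $Y$ to the nearest outer cell.

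**Lemma 6.1.** *The depths of the odd cells sum to at most $2N+4$.*

*Proof.* Let $Y_0=Y$, and obtain $Y_{r+1}$ from $Y_r$ by deleting the vertices on the unbounded face. A deletion only merges faces into the unbounded one. So every bounded face of $Y_r$ is a square of $Y$. In $Y_r$, a vertex of $Y_{r+1}$ is surrounded by such squares, and therefore has its full degree from $Y$.

Let $Y_r$ have $V_r$ vertices, $E_r$ edges and $c_r$ components. Put
$$\sigma_r=4V_r-2E_r,\qquad B_r=V_r-V_{r+1},\qquad K_r=\sum_{v\in Y_r}(\deg_Y v-4).$$
By Euler's formula, $Y_r$ has $E_r-V_r+c_r$ bounded faces. So the outer boundary walks of its components have total length
$$2E_r-4(E_r-V_r+c_r)=\sigma_r-4c_r .$$
These $c_r$ walks visit exactly the $B_r$ deleted vertices, and a walk of length $\ell$ visits at most $\ell+1$ vertices. Therefore
$$0\le B_r+c_r\le\sigma_r. \tag{1}$$

The walks also show that at least $B_r-c_r$ edges join two deleted vertices. Summing degrees over $Y_{r+1}$, exactly $\sigma_{r+1}+K_{r+1}$ edges join $Y_{r+1}$ to deleted vertices. Hence, using (1),
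$$
\begin{aligned}
\sigma_r-\sigma_{r+1}&=4B_r-2(E_r-E_{r+1})\\
&\le 2(B_r+c_r)-2\sigma_{r+1}-2K_{r+1}\\
&\le 2(\sigma_r-\sigma_{r+1})-2K_{r+1}.
\end{aligned}
$$
Thus $2K_{r+1}\le\sigma_r-\sigma_{r+1}$. If there are $x$ crossings, then $V_0=1+N+x$ and $E_0=N+2x$, so $\sigma_0=2N+4$. Summing over $r$ gives
$$\sum_{r\ge1}K_r\le N+2. \tag{2}$$

Let $\ell(v)$ be the largest $r$ with $v\in Y_r$. For $r\ge1$ all terms of $K_r$ are nonnegative, and an odd cell $v$ contributes at least $1$ to each of $K_1,\dots,K_{\ell(v)}$. By (2), the numbers $\ell(v)$ of the odd cells sum to at most $N+2$.

Finally, if $\ell(v)=r\ge1$, then some square around $v$ loses a vertex in the step from $Y_{r-1}$ to $Y_r$. That vertex is within distance two of $v$. By induction, $d(v)\le2\ell(v)$. ∎

Let $d_1\ge d_2\ge\cdots$ be the depths of the odd cells, followed by zeros.

**Lemma 6.2.** *For every $g$, the graph of the diagram can be drawn on a surface of Euler genus at most $2g$ with at most $\sum_{i>g}d_i^2$ crossings.*

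*Proof.* **Cuts.** For each odd cell $F$, choose a curve from the interior of $F$ to the circle that crosses chords exactly $d(F)$ times. Call it the *cut* of $F$. Take the cuts in general position, with the least total number of intersections and self-intersections.

The cuts are then simple and disjoint. A loop could be removed. If two cuts met inside a cell, both their tails would be shortest routes from that cell to the circle. We could exchange the tails and pull the curves apart at that point.

**Colouring.** We colour the points of the chords *top* and *bottom* so that:

- the colour changes exactly where a cut passes;
- at every crossing the two chords have different colours.

To do so, consider the plane graph whose vertices are the crossings and whose edges are the chord segments between consecutive crossings. Its bounded faces are the inner cells. There are two admissible colourings at a crossing, and the choice at one end of an edge determines the choice at the other end.

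Walk once around an inner cell. The colour of the chord being followed changes at every corner and at every passage of a cut. The number of passages is odd iff a cut starts in the cell, that is, iff the number of corners is odd. So we return to the choice we started with. The bounded faces generate the cycle space, so the choices propagate consistently in each component. They extend to the end segments of chords and to uncrossed chords.

**Drawing.** Glue a top and a bottom copy of the disk along the circle, obtaining a sphere. Draw each portion of a chord in the disk of its colour. There are no crossings so far, but the chords are broken where the cuts pass.

Take thin disjoint neighbourhoods of the cuts, and trim the chords back to their boundaries. Each passage leaves two loose ends. They lie on opposite sides of the cut, one in the top disk and one in the bottom disk.

For the $g$ deepest odd cells, shorten the neighbourhood so that it misses the circle, and remove its two copies. Reflection across the cut, followed by a change of disk, maps the boundary of one hole homeomorphically to the boundary of the other. It maps every loose end to its partner. Glue the two boundaries along this map. This repairs the chords without crossings, and raises the Euler genus by two.

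For any other odd cell, of depth $d$, the two copies of the neighbourhood together form a disk on the sphere. It has $2d$ loose ends on its boundary, and contains at most one arc of the path. Join the partners inside this disk so that any two arcs cross at most once. This creates at most $d(d+1)/2\le d^2$ crossings. ∎

**Choosing the genus.** Let $g\ge1$. Turn the crossings of the drawing into vertices and apply Fact 1. In the resulting tree decomposition, replace each crossing by the endpoints of its two edges. This gives a tree decomposition of the graph of the diagram, of width
$$O\Big(\sqrt{gN}+\sqrt{g\textstyle\sum_{i>g}d_i^2}\Big). \tag{3}$$

We choose $g$ by averaging over powers of two, as in Stechkin's inequality. Put $a_j=2^jd_{2^j}$ for $j\ge0$. The depths are nonincreasing, so Lemma 6.1 gives $\sum_ja_j\le2\sum_id_i=O(N)$. For $g=2^j$,
$$g\sum_{i>g}d_i^2\ \le\ \sum_{l\ge j}2^{j-l}a_l^2\ \le\ b_j^2,\qquad\text{where }\ b_j=\sum_{l\ge j}2^{(j-l)/2}a_l .$$
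Summing a geometric series, $\sum_jb_j\le4\sum_la_l=O(N)$. So some $j\le\frac12\log N$ has $b_j=O(N/\log N)$. For this $j$ we also have $\sqrt{gN}\le N^{3/4}$. Hence (3) is $O(N/\log N)$. ∎

## 7. Lower bounds

Here we prove Theorems 4.2, 4.3 and 4.6, and the lower bound of Theorem 4.4.

**Edge labelling.** Let $H$ be a connected loopless multigraph on a set $V$ of at least two vertices, with maximum degree at most $\Delta$. Write $E(v)$ for the set of edges at $v$, and $[D]=\{1,\dots,D\}$.

An input of the function $\mathrm{Lab}(H,D)$ consists of a table $R_v\subseteq[D]^{E(v)}$ for each vertex $v$, with one bit per tuple. The value is $1$ iff some labelling of the edges by $[D]$ restricts, at every $v$, to a tuple of $R_v$.

Let $\beta(H)$ be the least number of edges leaving a set $U$ with $|V|/3\le|U|\le2|V|/3$. If $H$ has treewidth $\tau$, then
$$\beta(H)\le\Delta(\tau+1). \tag{4}$$
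Indeed, removing at most $\tau+1$ suitable vertices leaves components of size at most $|V|/2$. Some union $U$ of components and removed vertices has the required size, and every edge leaving $U$ touches a removed vertex.

**Programs.** A *program for $H$* handles one token for each edge. It is a sequence of instructions of two kinds.

- A *visit* to $v$ pops the tokens of the edges from $v$ to vertices already visited. It then pushes the tokens of the other edges at $v$.
- A *move* pops a token and pushes it on another stack.

The instructions specify the stacks and the order of the operations. Each vertex is visited once, and the whole sequence must lead from $\varepsilon$ to $\varepsilon$. The *length* of a program is its number of operations.

**Lemma 7.1.** *If $H$ has a program of length $L\le k$, and $n\ge3LD^\Delta$, then $\mathrm{Lab}(H,D)$ is a projection of $\mathrm{Reach}_\Gamma(n,k)$. Given the program, the projection is computable in polynomial time.*

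*Proof.* The automaton follows the program, with labels from $[D]$ in place of tokens. In a move it pops a label, remembers it, and pushes it. A visit to $v$ starts with a skip transition that stores a tuple $a\in[D]^{E(v)}$ in the state. This transition is present iff $a\in R_v$. The visit then pops or pushes $a_e$ for each $e\in E(v)$.

There are at most $3LD^\Delta$ states, and every run consists of at most $L$ contexts. By Lemma 2.1, pushes and pops are matched as in the program. So a run can be completed iff the two tuples chosen at the ends of each edge agree on it. ∎

**Hard graphs with short programs.** We need monotone expanders.

**Fact 2** ([BY13]). *There are constants $d$ and $\epsilon>0$ such that for every sufficiently large $M$ there are strictly increasing partial maps $\psi_1,\dots,\psi_d$ from $[M]$ to $[M]$ with $|\bigcup_i\psi_i(A)|\ge(1+\epsilon)|A|$ whenever $|A|\le M/2$.*

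Let $\psi_0$ be the identity. The graph $H_M$ has vertices $x$ and $x'$ for $x\in[M]$. It has an edge of *colour* $i$ between $x$ and $\psi_i(x)'$ whenever $\psi_i(x)$ is defined. Its degree is at most $d+1$.

**Lemma 7.2.** *The $s\times s$ grid has $\beta\ge s/3$. The graph $H_M$ is connected and has $\beta=\Omega(M)$.*

*Proof.* Suppose fewer than $s/3$ edges leave a set $U$ of the required size in the grid. Then fewer than $s/3$ columns are divided by $U$. So one column lies inside $U$ and another outside. Every row then contains a leaving edge, a contradiction.

In $H_M$, let $w$ edges leave a set $U$, and let $A=\{x:x,x'\in U\}$. Replacing $U$ by its complement if necessary, assume $|A|\le M/2$. At least $\epsilon|A|$ elements $y\notin A$ have the form $\psi_i(x)$ with $x\in A$. For each of them an edge at $y'$ leaves $U$: the edge $xy'$ if $y'\notin U$, and the edge $yy'$ otherwise. So $w\ge\epsilon|A|$.

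At most $w$ pairs $\{x,x'\}$ are divided by $U$, so $|U|\le2|A|+w\le(1+2/\epsilon)w$. This gives both claims. ∎

**Lemma 7.3.**

1. *If $\Gamma$ has an edge, the $s\times s$ grid has a program of length at most $4s^2$.*
2. *If $\Gamma$ has a triangle, $H_M$ has a program of length $O(M)$.*
3. *If $\Gamma$ has an odd cycle, $H_M$ has a program of length $O(M\log M)$.*

*Proof.* For (1), let stacks $1$ and $2$ be independent. Visit the rows in alternating directions. Edges between rows $r$ and $r+1$ go on stack $1$ if $r$ is odd, and on stack $2$ otherwise. A horizontal edge goes on stack $1$. It is pushed last in one visit and popped first in the next.

For (2) and (3), visit $M,\dots,1$, pushing all tokens on stack $1$. In order to visit $1',\dots,M'$, we must sort the tokens by their other endpoints. The maps are increasing, so the tokens of each single colour are already in the right order.

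Call a *split* the operation that brings a chosen subsequence of a word to the front, preserving the order within both parts. Using $d$ splits we can group the tokens by colour. Using $d$ inverse splits we can then interleave the colours in any way. Sequences of moves can be run backwards, so it suffices to implement one split of a word of length $\ell=O(M)$.

If stacks $1,2,3$ form a triangle, move the chosen tokens to stack $2$ and the others to stack $3$. Then move back those on stack $3$, and finally those on stack $2$. This takes $O(\ell)$ operations.

Now let $1,\dots,p$ be an odd cycle. Below, $u,v,v'$ are words on stack $1$, and $\alpha$ is any content. Moving a prefix of the content, token by token, from one stack to an independent one is possible, and it reverses that prefix. This has two consequences.

- Sending $u$ around the cycle turns $u\alpha$ into $u^{\rm rev}\alpha$, in $O(|u|)$ operations.
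- Suppose a routine turns $v\alpha$ into $v'\alpha$ for all $\alpha$. Then $uv\alpha$ can be turned into $uv'\alpha$ with $O(|u|)$ further operations. Move $u$ to stack $2$, where it commutes with $v$ and $v'$, run the routine, and move $u$ back.

To split a word, split its two halves recursively. We obtain $u_1v_1u_2v_2$, where $u_1$ and $u_2$ hold the chosen tokens. Then exchange $v_1$ and $u_2$ by three reversals. The cost satisfies $T(\ell)\le T(\lfloor\ell/2\rfloor)+T(\lceil\ell/2\rceil)+O(\ell)$, so it is $O(\ell\log\ell)$. ∎

**Proof of Theorem 4.4, lower bound.** Take the program for $H_M$ over the pentagon. Its push–pop pairs form a diagram with $O(M\log M)$ chords. By Lemma 2.1, no three of them pairwise cross. Contracting the operations of each instruction shows that $H_M$ is a minor of the graph of this diagram. So the treewidth is $\Omega(M)$, by (4) and Lemma 7.2. Given $N$, take a suitable $M=\Theta(N/\log N)$ and pad with uncrossed chords. ∎

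**Monotone complexity of edge labelling.** A *search problem* assigns to each input a nonempty set of valid answers. A *dag* for it is a rooted acyclic graph of out-degree at most two, with a set of inputs at each node, such that:

- the root has all inputs;
- the set at an inner node is covered by the sets at its children;
- the inputs at a leaf have a common valid answer.

For a search problem $S$ on $\{0,1\}^\nu$, let $w(S)$ be the least $w$ such that $S$ has a dag whose sets are subcubes fixing at most $w$ coordinates.

**Fact 3** ([GGKS20]). *There are an integer $\delta$ and a constant $\eta>0$ such that the following holds for all sufficiently large $\nu$, for $D=\nu^\delta$, and for every search problem $S$ on $\{0,1\}^\nu$. Consider the problem of solving $S$ on $(y_1(x_1),\dots,y_\nu(x_\nu))$, given $x\in[D]^\nu$ and $y\in(\{0,1\}^{[D]})^\nu$. Every dag for it whose sets are products of a set of $x$'s and a set of $y$'s has at least $\nu^{\eta w(S)}$ nodes.*

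**Lemma 7.4.** *If $\nu$ is sufficiently large and $H$ has at most $\nu$ edges, then monotone circuits for $\mathrm{Lab}(H,\nu^\delta)$ have size at least $\nu^{\eta\beta(H)}$.*

*Proof.* Identify the edges with some of the $\nu$ coordinates, and fix $\chi:V\to\{0,1\}$ with odd sum. Say that $z\in\{0,1\}^\nu$ *violates* $v$ if $\sum_{e\in E(v)}z_e\not\equiv\chi(v)\pmod2$. Every $z$ violates some vertex. Let $S$ be the problem of finding one.

We first show that $w(S)\ge\beta(H)$. For a subcube $Z$, let $\mu(Z)$ be the least size of a set $U$ such that every $z\in Z$ violates a vertex of $U$. At a leaf, $\mu\le1$. At the root, $\mu=|V|$, since in a connected graph any vertex can be the only violated one. At an inner node, $\mu$ is at most the sum over the children. So some node has $|V|/3\le\mu(Z)\le2|V|/3$.

Let $U$ be a smallest set for this node, and let an edge $e$ leave $U$ at $u\in U$. By minimality, some $z\in Z$ violates $u$ and no other vertex of $U$. Flipping $z_e$ gives a point that violates nothing in $U$, so $Z$ must fix $z_e$. Thus $Z$ fixes at least $\beta(H)$ coordinates.

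Now take a monotone circuit for $\mathrm{Lab}(H,D)$, where $D=\nu^\delta$. Let $P(x)$ be the input in which each $R_v$ contains only the restriction of $x$ to $E(v)$. Let $Q(y)$ be the input in which $R_v$ contains all $a$ with $\sum_{e\in E(v)}y_e(a_e)\equiv\chi(v)$. The circuit accepts every $P(x)$ and rejects every $Q(y)$.

Assign to each gate $G$ the set $\{x:G(P(x))=1\}\times\{y:G(Q(y))=0\}$. The set of an AND or OR gate is covered by those of its arguments, and a constant has the empty set. At the input bit "$a\in R_v$", the vertex $v$ is a common valid answer. So the circuit is a dag as in Fact 3. ∎

**Proof of Theorem 4.2.** If $\Gamma$ has no edge, it suffices that the function depends on $\Omega(n)$ inputs. Otherwise, Lemmas 7.2 and 7.3 give a graph $H$ of bounded degree $\Delta$, with a program of length at most $k$, and with $\beta(H)=\Omega(e_\Gamma(k))$. Put
$$\nu=\lfloor n^{1/(2\delta\Delta)}\rfloor,\qquad D=\nu^\delta. \tag{5}$$
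Then $D^\Delta\le\sqrt n$. If $c$ is large enough, then $\nu\ge k$ and $3kD^\Delta\le n$. Lemmas 7.1 and 7.4 give the bound $\nu^{\eta\beta(H)}=n^{\Omega(e_\Gamma(k))}$. ∎

**Proof of Theorem 4.3.** In Grid Tiling one chooses a pair from a given subset of $[D]^2$ at each vertex of the $s\times s$ grid. Vertical neighbours must agree on the first coordinate, and horizontal neighbours on the second. Under ETH this cannot be done in time $f(s)D^{o(s)}$ [CFK+15, Chapter 14]. It is a special case of edge labelling on the grid. Lemmas 7.1 and 7.3(1), with $k=4s^2$, therefore exclude exponent $o(\sqrt k)$.

Marx [Mar10] proved the following under ETH. For no class of graphs $H$ of unbounded treewidth $\tau$ can binary constraint satisfaction instances $I$ with constraint graph $H$ be solved in time $f(H)\,|I|^{o(\tau/\log\tau)}$.

Apply this to the simple graphs underlying the $H_M$, which have $\tau=\Theta(M)$ by (4). An instance becomes an edge labelling problem if each edge is labelled by the values of its two ends. Lemmas 7.1 and 7.3 reduce it to bounded reachability, with $k=\Theta(M\log M)$ for an odd cycle and $k=\Theta(M)$ for a triangle. This excludes the exponents $o(k/\log^2k)$ and $o(k/\log k)$, respectively. ∎

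**Proof of Theorem 4.6.** We encode $\mathrm{Lab}(H,D)$. In the source configuration, stack $1$ holds a symbol $(e,?)$ for each edge $e$, and stack $2$ is empty. In every state there are rules that keep the state and:

- replace $(e,?)$ by any $(e,a)$ with $a\in[D]$;
- move $(e,a)$ to the other stack, which has its own copy of the symbol;
- erase any symbol.

So the automaton is strongly normed.

Let $v_1,\dots,v_r$ be the vertices of $H$, and take states $q_0,\dots,q_r$. For each tuple $a\in[D]^{E(v_i)}$, add a separate path of rules from $q_{i-1}$ to $q_i$. It has one rule for each $e\in E(v_i)$, which pops $(e,a_e)$ from stack $1$ and pushes it back. The first rule of the path is present iff $a\in R_{v_i}$. The source state is $q_0$, and the target is $q_r$ with empty stacks.

Each edge has at most one symbol at any time, and its label never changes once chosen. Any symbol can be brought to the top of stack $1$ without changing state. So the target is reachable iff a labelling exists. The automaton is weak, and a run changes state at most twice per edge of $H$.

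Take $H=H_M$ with a suitable $M=\Theta(k)$. There are $O(kD^\Delta)$ states and symbols, and we conclude as in the last two proofs. ∎

## 8. Two threads

**Theorem 4.5 (restated in brief).** *For two-thread systems, time and monotone size $n^{O(1+\sqrt\kappa)}$ suffice, and the exponent is optimal.*

**From threads to grammars.** Try both choices of the first thread, and let the contexts alternate. For thread $i$, build a pushdown automaton $P_i$ that reads the shared states at the ends of the $k$ contexts. Its states record the number of letters read, a shared state and a local state.

In a context of thread $i$, the automaton simulates the thread silently and then reads the current shared state. In a context of the other thread, it reads any letter and makes it the shared state. It accepts after $k$ letters, in the final shared and local states, with empty stack. The required run exists iff $P_1$ and $P_2$ accept a common word, necessarily of length $k$.

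Convert $P_i$ into a grammar $G_i$ in Chomsky normal form, with start symbol $S_i$. The nonterminal $A_{pq}$ generates the nonempty words read from $(p,\varepsilon)$ to $(q,\varepsilon)$. The rules are:

- $A_{pq}\to a$, if such a run reads just $a$;
- $A_{pq}\to A_{p'r}A_{rq'}$, if for some $\gamma$ there are silent runs from $(p,\varepsilon)$ to $(p',\gamma)$ and from $(q',\gamma)$ to $(q,\varepsilon)$.

To see that these rules suffice, take a run that reads at least two letters. Let $(r,\gamma)$ be a lowest configuration between the first and last reading steps. Let $p'$ and $q'$ be the states at the ends of the maximal period around it with height at least $|\gamma|$.

The side conditions are instances of pushdown reachability. So the grammars are computed in polynomial time, by monotone circuits. We take their nonterminals to be disjoint.

**Tiles.** Put $b=\lfloor\log n/\log m\rfloor\ge1$. Divide the positions $1,\dots,k$ into $h=\lceil k/b\rceil\le2\kappa+1$ *blocks*, each of at most $b$ consecutive positions.

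We work in the free abelian group with two kinds of generators. An *item* $[A,l,r]$, with $0\le l<r\le k$, places a nonterminal on the positions $l+1,\dots,r$. A *placed letter* $\langle j,a\rangle$ puts $a$ at position $j$.

A *tile* of $G_i$ comes from a derivation of one of the following forms, placed on an interval of positions:

- a rule $A\to a$;
- a rule $A\to BC$;
- a derivation $A\Rightarrow^+uBv$, where each of the terminal words $u,v$ lies within one block.

The tile is the item of $A$ (its *head*), minus the items of the nonterminals on the right (its *feet*), plus $(-1)^i$ times the sum of the placed letters. Feet have strictly shorter intervals than the head. Since $m^b\le n$, there are polynomially many candidate tiles. The usual parsing algorithm tests each of them, and it is monotone.

Let $\theta=[S_1,0,k]+[S_2,0,k]$.

**Claim 8.1.** *If $\theta$ is a sum of tiles, then $G_1$ and $G_2$ generate a common word of length $k$.*

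*Proof.* Keep a multiset of open items whose sum is the item part of the sum of the unused tiles. Initially these are the two items of $\theta$. Any open item is the head of some unused tile. Use that tile, and replace the item by its feet.

When no open item remains, no unused tile remains either, because a head with a longest interval could not be cancelled. So the tiles form derivations of words $w_1$ in $G_1$ and $w_2$ in $G_2$, both of length $k$. The placed letters cancel, so $w_1=w_2$. ∎

Call a vector *elementary* if it is plus or minus an item, or has the form $\sum_j\lambda_j\langle j,a_j\rangle$, where $j$ ranges over one block and $\lambda_j\in\{-1,0,1\}$. Since $(2m+1)^b\le n^3$, there are polynomially many elementary vectors. A vector is *$W$-small* if it is a sum of at most $W$ of them.

**Claim 8.2.** *If there is a common word of length $k$, then $\theta$ is a sum of $O(h)$ tiles. The sum can be bracketed so that all its subsums are $O(\sqrt h)$-small.*

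*Proof.* Take a parse tree of the word in each grammar, with the nodes that use a rule $A\to a$ as leaves. Mark the first position of each block, and position $k$. A *fork* is a node both of whose child subtrees contain a marked leaf. Each tree has at most $h+1$ marked leaves and at most $h$ forks, and its root is a fork.

Marked leaves and forks give tiles of the first two forms. From a child $y$ of a fork, descend towards the marked leaves until the first fork or marked leaf $y'$. If $y\ne y'$, the subtree of $y$ without the subtree of $y'$ is a derivation $A\Rightarrow^+uBv$. The words $u$ and $v$ contain no marked position, so each lies within a block. This gives a tile of the third form. In all we obtain $O(h)$ tiles with sum $\theta$.

Let the ports of a tile be its items and the blocks in which it places letters. A tile has at most four ports.

The graph of tiles and ports is planar. To see this, draw the positions as a horizontal path, with one tree above it and the other below, and join each leaf to its position. Contract each block, and the nodes of each tile. Then subdivide the remaining tree edges by their items, attach the two root items, and delete the edges between blocks.

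By Fact 1 and Lemma 5.2, the tiles can be split recursively so that each set $U$ obtained shares $O(\sqrt h)$ ports with its complement. In the sum over $U$, every item cancels unless it is shared or is one of the two roots. Each position has its letter placed by exactly two tiles, with opposite signs. So letters survive only in shared blocks, and each such block contributes one elementary vector. ∎

**Decision procedure.** Take $W=O(\sqrt h)$ from Claim 8.2, and start from the set of all tiles. For $O(h)$ rounds, add every $W$-small vector that is a sum of two vectors already obtained. Accept iff $\theta$ appears.

The two claims give correctness. There are $n^{O(W)}$ small vectors, and $W=O(1+\sqrt\kappa)$. With one bit per vector and round, the procedure is a monotone circuit.

**Lower bounds.** Take the automaton of Lemma 7.1 for the $s\times s$ grid, so that $\Delta=4$ and $L\le4s^2$. Use one shared state $\bot$, which is initial and final, and regard the other $m-1\ge2$ as digits.

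Thread 1 simulates the automaton and keeps stack $1$. In place of an operation on stack $2$, it sends the label as $\ell=\lceil\log D/\log(m-1)\rceil$ digits. To send a digit, it changes the shared state from $\bot$ to that digit. Thread 2 changes it back to $\bot$. After $\ell$ digits, thread 2 performs with this label the next operation that the program prescribes for stack $2$.

This is a projection, using $2L\ell+1$ contexts and $O(L\ell D^4)$ local states. If $D^4\le\sqrt n$, then $\ell\le2\log n/\log m$. So $k$ contexts suffice whenever $17s^2\le\kappa$, and then there are $O(k\sqrt n)$ local states.

For the monotone bound, take $s=\lfloor\sqrt{\kappa/17}\rfloor$, choose $\nu$ and $D$ as in (5), and apply Lemmas 7.2 and 7.4.

For the bound under ETH, start from an instance of Grid Tiling. Take $m=3$, let $n$ be a sufficiently large fixed power of $sD$, and let $k$ be least with $\kappa\ge17s^2$. An algorithm with running time $f(\lceil\kappa\rceil)\,n^{o(\sqrt\kappa)}$ would solve Grid Tiling in time $f'(s)D^{o(s)}$. ∎

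## 9. Conclusions

The cost of context-bounded analysis is decided by whether the commutation graph contains an edge, an odd cycle, or a triangle. Our results leave the following questions.

- For non-bipartite graphs the bounds are tight for monotone circuits. For arbitrary algorithms, our lower bounds lose the logarithmic factor of [Mar10].
- We have not optimized the constants in the exponents. From which $k$ does the two-thread algorithm improve on sequentialization in practice?
- Our stacks have arbitrary alphabets. Which exponents occur for the graph monoids of [MMZ18], where some components are only counters?
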